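\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\bf\Large An Elementary Proof of the Higher-Order
Brezis--Seeger--Van Schaftingen--Yung Formulae
in Ball Banach Function Spaces
\footnotetext{\hspace{-0.35cm}2020 \emph{Mathematics Subject Classification}.
Primary 46E35; Secondary 26D10, 42B25.
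\endgraf\emph{Key words and phrases}. BSVY formula, ball Banach function space,
higher-order difference, average over a segment, chaining.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $X$ be a ball Banach function space on $\rn$ and $k\in\mathbb{N}$.
Hu, Li, Yang, Yuan, and Zhang expressed $\|\,|\nabla^kf|\,\|_X$, in sharp
ranges of the parameters, through the level sets of the $k$th order difference
quotients of $f$. This article gives a short proof of their whole theorem: the
norm equivalence, the limiting identity, and the endpoint case. Taylor's
formula along a dyadic path bounds the level-set functional pointwise in terms
of averages of $|\nabla^kf|$ over segments, and at the critical exponent these
averages are controlled by a telescoping sum. The proof needs neither the
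Cohen--Dahmen--Daubechies--DeVore inequality nor Poincar\'e inequalities,
Muckenhoupt weights, or a density theorem. It also gives a
Fefferman--Stein type estimate with an arbitrary weight.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

All function spaces in this article are defined over $\rn$. For
$p\in[1,\infty)$, the Gagliardo integral
$\iint|f(x+h)-f(x)|^p|h|^{-n-sp}\,dh\,dx$ measures smoothness of order
$s\in(0,1)$, but at $s=1$ it is finite only for constants (see \cite{b02}).
Following Nguyen \cite{n06} and Brezis et al.\ \cite{bvy}, Brezis, Seeger,
Van Schaftingen, and Yung \cite{bsvy} showed that a one-parameter family of
weak-type substitutes does represent $\|\nabla f\|_{L^p}$. Their result, the
BSVY formula, was carried over to the ball Banach function spaces of Sawano et
al.\ \cite{shyy} in \cite{dlyyz,zyy,lyyzz}. Hu et al.\ \cite{hlyyz} then
extended it to derivatives of any order. For recent first-order results with
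two weights or on metric measure spaces, see \cite{pssy,hyyz}. Our purpose is
to give a much simpler proof of the main theorem of \cite{hlyyz}.

To state it, let $k\in\mathbb{N}$, $p\in[1,\infty)$, and $q\in(0,\infty)$, and put
\[
\Gamma_{p,q}:=
\begin{cases}
(-\infty,-q)\cup(0,\infty)&\text{if }p=1,\\
\mathbb{R}\setminus\{0\}&\text{if }p\in(1,\infty).
\end{cases}
\]
For $h\in\rn$, with derivatives taken in the weak sense, write
\[
\Delta_h^kf:=\sum_{i=0}^k(-1)^{k-i}\binom kif(\cdot+ih),\quad
\partial_h^kf:=\sum_{|\alpha|=k}\frac{k!}{\alpha!}h^\alpha\partial^\alpha f,\quad
|\nabla^kf|:=\Bigg[\sum_{|\alpha|=k}|\partial^\alpha f|^2\Bigg]^{\frac12}.
\]
Given $\gamma\ne0$, we always let $b:=\gamma/q$, so that
$\gamma\in\Gamma_{p,q}$ if and only if $b\in\Gamma_{p,1}$. For
$\lambda\in(0,\infty)$ and $x\in\rn$, define
\begin{equation}\label{e-F}
F_\lambda(x):=\lambda\left[\int_{\{h\in\rn:\ |\Delta_h^kf(x)|>\lambda|h|^{k+b}\}}
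|h|^{\gamma-n}\,dh\right]^{\frac1q}.
\end{equation}
The symbol $\lambda\to L_\gamma$ stands for $\lambda\to\infty$ if $\gamma>0$
and for $\lambda\to0^+$ if $\gamma<0$, and $\cM$ is the uncentered
Hardy--Littlewood maximal operator. The notions concerning $X$ are recalled in
Section \ref{s2}. The following result is \cite[Theorem 1.1]{hlyyz}.

\begin{theorem}\label{t-main}
Let $k\in\mathbb{N}$ and let $X$ be a ball Banach function space.
\begin{enumerate}[\rm(I)]
\item Suppose that, for some $p\in[1,\infty)$, $X^{\frac1p}$ is a ball Banach
function space on whose associate space $\cM$ is bounded. Suppose also that
$q\in(0,\infty)$, $n(\frac1p-\frac1q)<k$, and $\gamma\in\Gamma_{p,q}$.
\begin{enumerate}[\rm(i)]
\item Every $f\in\dot W^{k,X}$ satisfies, with constants independent of $f$,
\begin{equation}\label{e-equiv}
\sup_{\lambda\in(0,\infty)}\|F_\lambda\|_X\sim\big\|\,|\nabla^kf|\,\big\|_X.
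\end{equation}
\item If the norm of $X$ is absolutely continuous, then every
$f\in\dot W^{k,X}$ satisfies
\begin{equation}\label{e-limit}
\lim_{\lambda\to L_\gamma}\|F_\lambda\|_X
=|\gamma|^{-\frac1q}\left\|\left[\int_{\mathbb{S}^{n-1}}
\big|\partial_\xi^kf(\cdot)\big|^q\,d\mathcal{H}^{n-1}(\xi)\right]^{\frac1q}\right\|_X.
\end{equation}
The last norm is equivalent to $\|\,|\nabla^kf|\,\|_X$ with constants
depending only on $n$, $k$, and $q$.
\end{enumerate}
\item Suppose that $\cM$ is endpoint bounded on $X'$ and the norm of $X$ is
absolutely continuous. If $q\in(0,\infty)$, $n(1-\frac1q)<k$, and
$\gamma\in\Gamma_{1,q}$, then every $f\in\dot W^{k,X}$ satisfies
\eqref{e-equiv} and \eqref{e-limit}.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item In \cite{hlyyz}, the sum defining $\partial_\xi^kf$ in \eqref{e-limit} is
printed without the factors $k!/\alpha!$. They equal $1$ if $k=1$ or $n=1$,
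but they are needed otherwise; for instance, $\Delta_h^2(x_1x_2)=2h_1h_2$.
That sum should therefore be read as running over ordered $k$-tuples of
indices.
\item Part (II) is stated in \cite{hlyyz} with the further hypothesis that the
centered ball averages are uniformly bounded on $X$. We do not use it. In
fact, Lemma \ref{l-end} shows that (II) is a special case of (I).
\end{enumerate}
\end{remark}

The proof also gives an estimate in which the weight is arbitrary.

\begin{corollary}\label{c-FS}
Let $k\in\mathbb{N}$, $p\in[1,\infty)$, $q\in(0,\infty)$,
$n(\frac1p-\frac1q)<k$, and $\gamma\in\Gamma_{p,q}$. If $f$, $|\nabla^kf|$, and
$w\ge0$ are locally integrable, then
\[
\sup_{\lambda\in(0,\infty)}\int_{\rn}F_\lambda^p\,w
\le C_{(n,k,p,q,\gamma)}\int_{\rn}|\nabla^kf|^p\,\cM w.
\]
\end{corollary}

\begin{remark}
For $k=1$, $q=p$, and $\gamma\notin[-n,0]$, this was proved, also on suitable
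convex domains, by P\'erez et al.\ \cite[Corollary 1.3]{pssy}. For $w\in A_1$,
it gives \cite[Theorem 3.3]{hlyyz} with $\ell=k$, with a constant linear in
$[w]_{A_1}$.
\end{remark}

The hard part of Theorem \ref{t-main} is the upper estimate when $p=1$,
especially for $b\in[-n,-1)$. The argument of \cite{hlyyz}, which is the only
proof of the full theorem known to us, passes through local polynomial
approximation on cubes. Whitney's inequality reduces this to the weighted
version \cite{lyyzz} of a deep inequality of Cohen et al.\ \cite{cddd}, which in
turn rests on the coarea formula, the isoperimetric inequality, and a
classification of dyadic cubes. Extrapolation and density theorems for
$\dot W^{k,X}$ complete that proof.

We work with averages over \emph{segments} instead, in three steps.
\begin{enumerate}[\rm(a)]
\item The average over a segment is the mean of the averages over its two
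halves. This makes the relevant sum over dyadic scales telescope, for
$b>0$ and for $b<-1$ (Lemma \ref{l-tele}).
\item Averages over segments need not be bounded on $X$. However, if the
indicators of their level sets are averaged over balls, then the layer-cake
formula transfers (a) to $X$ (Proposition \ref{p-S}).
\item Taylor's formula along a dyadic path, averaged over the starting point
of the path, bounds $F_\lambda^p$ pointwise by exactly such ball averages
(Proposition \ref{p-dom}).
\end{enumerate}
The majorant in (c) involves $f$ only through the scalar function
$|\nabla^kf|$. To obtain \eqref{e-limit}, we may thus truncate this function
rather than approximate $f$ in $\dot W^{k,X}$. Beyond basic measure theory and
mollification, we quote only the identity $X''=X$ and, when $p>1$, the maximal
theorem on $L^p(\mathbb{R})$.

Several ingredients have predecessors. For $p=1$, Lemma \ref{l-tele} is a
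dyadic form of \cite[Proposition 2.3]{bsvy}, whose proof uses a Vitali covering
(from \cite{bvy}) and a stopping time. For $p>1$, it is the maximal function
argument of \cite{n06,bvy,bsvy}. Dyadic subdivision of segments was used for
\emph{lower} bounds on these functionals by Gobbino and Picenni \cite{gp} and
by Dai et al.\ \cite{dyyz}. The latter, building on Frank \cite{f26}, iterate
the same two truncations that occur in (a), paired with the opposite signs of
$\gamma$. Step (b) is the usual layer-cake argument for Carleson embeddings,
and it produces an inequality of the type introduced in \cite{fs}. Step (c) is
a form of Kolmogorov's chaining. Its geometric thresholds, and the separate
treatment of the points $x+ih$ after a polynomial has been subtracted, are as
in \cite[Section 3.2]{hlyyz}. The lower estimate by rescaling and Fatou's lemma
follows \cite{bsvy,hlyyz}.

The rest of the article is arranged as follows. Section \ref{s2} contains the
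definitions and two short duality lemmas. Section \ref{s3} carries out (a),
(b), and (c). Section \ref{s4} deduces Theorem \ref{t-main} and Corollary
\ref{c-FS}.

We close with some notation. We let $\mathbb{N}:=\{1,2,\ldots\}$ and
$s_+:=\max\{s,0\}$. Balls $B(x,r)$ are open, $B_r:=B(\mathbf{0},r)$, and
$\cB_ru(x)$ is the mean of $u$ over $B(x,r)$. Integrals with no indicated
domain are over $\rn$. We write $U\lesssim V$ if $U\le CV$, and $U\sim V$ if
$U\lesssim V\lesssim U$. Unless stated otherwise, $C$ depends only on $n$, $k$,
$p$, $q$, $\gamma$ and, in norm estimates, on $X$. We always choose finite
Borel representatives of $f$ and its derivatives. By Fubini's theorem, the
choice affects $F_\lambda$ only on a null set.

\section{Preliminaries on Ball Banach Function Spaces}\label{s2}

We use the definitions of \cite{shyy} and \cite[Section 2.1]{hlyyz}.

\begin{definition}
Let $\|\cdot\|_X$ be a norm, with values in $[0,\infty]$, on the measurable
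functions modulo null functions. The space $X$ on which it is finite is a
\emph{ball Banach function space} if
\begin{enumerate}[\rm(i)]
\item $|u|\le|v|$ almost everywhere implies $\|u\|_X\le\|v\|_X$;
\item $0\le u_m\uparrow u$ almost everywhere implies $\|u_m\|_X\uparrow\|u\|_X$;
\item for each ball $B$, $\one_B\in X$ and $\int_B|u|\le C_{(B)}\|u\|_X$ for all $u\in X$.
\end{enumerate}
The \emph{convexification} $X^s$, $s\in(0,\infty)$, and the \emph{associate
space} $X'$ are given by
\[
\|u\|_{X^s}:=\big\|\,|u|^s\big\|_X^{\frac1s}\quad\text{and}\quad
\|w\|_{X'}:=\sup_{\|u\|_X\le1}\int|uw|.
\]
The norm of $X$ is \emph{absolutely continuous} if $\|u\one_{E_m}\|_X\to0$
whenever $u\in X$ and $\one_{E_m}\to0$ almost everywhere. The space
$\dot W^{k,X}$ consists of all $f\in L^1_{\rm loc}$ with $|\nabla^kf|\in X$.
Finally, $\cM$ is \emph{endpoint bounded} on $X'$ if there are
$\sigma_m\in(0,1)$ tending to $1$ such that each $Z_m:=X^{1/\sigma_m}$ is a
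ball Banach function space and the norms $\|\cM\|_{Z_m'\to Z_m'}$ are finite
and have a finite limit.
\end{definition}

By (i) and (ii), Fatou's lemma and the triangle inequality for nonnegative
series hold for $\|\cdot\|_X$. The Lorentz--Luxemburg theorem (see
\cite[Chapter 1, Theorem 2.7]{bs} and \cite[Lemma 2.6]{zyyw}) states that
$X''=X$ with equal norms.

\begin{lemma}\label{l-dual}
Let $Y$ be a ball Banach function space with $\cM$ bounded on $Y'$. If
$U,V\ge0$ satisfy $\int Uw\le\int V\cM w$ for all nonnegative
$w\in L^1_{\rm loc}$, then $\|U\|_Y\le\|\cM\|_{Y'\to Y'}\|V\|_Y$. In
particular, $\|\one_{B_r}\|_Y\le C_{(Y)}r^n$ for all $r\in[1,\infty)$.
\end{lemma}

\begin{proof}
Use $\int V\cM w\le\|V\|_Y\|\cM w\|_{Y'}$, take the supremum over $w\ge0$ with
$\|w\|_{Y'}\le1$, and apply $Y''=Y$. The last assertion follows because
$\int_{B_r}w\le r^n\int_{B_1}\cM w$.
\end{proof}

\begin{lemma}\label{l-end}
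Let $X$ be a ball Banach function space. If $\cM$ is endpoint bounded on $X'$,
then it is bounded on $X'$.
\end{lemma}

\begin{proof}
Let $g,w\ge0$ be bounded with bounded supports, and write $\sigma:=\sigma_m$
and $Z:=Z_m$. Then $\|g\|_Z\le\|g\|_X^\sigma\|g\|_{L^\infty}^{1-\sigma}$. For
$u\in Z$, H\"older's inequality gives
\[
\int|u|w\le\left(\int|u|^{\frac1\sigma}w\right)^\sigma\|w\|_{L^1}^{1-\sigma}
\le\|u\|_Z\|w\|_{X'}^\sigma\|w\|_{L^1}^{1-\sigma},
\]
so $\|w\|_{Z'}\le\|w\|_{X'}^\sigma\|w\|_{L^1}^{1-\sigma}$. Therefore
\[
\int g\,\cM w\le\|\cM\|_{Z'\to Z'}\big(\|g\|_X\|w\|_{X'}\big)^\sigma
\big(\|g\|_{L^\infty}\|w\|_{L^1}\big)^{1-\sigma}.
\]
Letting $m\to\infty$, we get $\int g\,\cM w\le C\|g\|_X\|w\|_{X'}$, where $C$
is the limit of the operator norms. Monotone convergence extends this to all
nonnegative $g\in X$ and $w\in X'$, and Lemma \ref{l-end} follows.
\end{proof}

\section{Upper Estimates via Averages over Segments}\label{s3}

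In this section, $k$, $p$, $q$, and $\gamma$ are as in Corollary \ref{c-FS}.
For a Borel function $g:\rn\to[0,\infty)$ and $v\in\rn\setminus\{\mathbf{0}\}$, let
\[
\cA_vg(x):=\int_0^1g(x+sv)\,ds.
\]
Given also $\lambda\in(0,\infty)$, we write, for $j\in\mathbb{Z}$,
\begin{equation}\label{e-tj}
t_j:=\lambda2^{jb}\quad\text{and}\quad
\Omega_j[g]:=\{x\in\rn:\ \cA_{2^jv}g(x)>t_j\}.
\end{equation}
For $a\in[|v|,\infty)$ and $K\in[0,\infty)$, define
\begin{equation}\label{e-S}
S^K_{\lambda,v,a}g(x):=\sum_{\{j\in\mathbb{Z}:\ \max\{|x|,t_j\}>K\}}
t_j^p\,\cB_{2^ja}\big(\one_{\Omega_j[g]}\big)(x).
\end{equation}
Similarly, let $F_\lambda^K(x)$ be defined by \eqref{e-F} with the integral
further restricted to those $h$ for which $\max\{|x|,\lambda|h|^b\}>K$. These
restrictions are void when $K=0$; positive $K$ is needed only for
\eqref{e-limit}. We prove the following two results.

\begin{proposition}\label{p-S}
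Let $g$, $v$, and $a$ be as above.
\begin{enumerate}[\rm(i)]
\item For all $\lambda\in(0,\infty)$ and all nonnegative $w\in L^1_{\rm loc}$,
\[
\int\big(S^0_{\lambda,v,a}g\big)\,w\le C_{(p,b)}\int g^p\,\cM w.
\]
\item Let $X$ be as in Theorem \ref{t-main}{\rm(I)}, $Y:=X^{\frac1p}$, and
$g\in X$. Then $\|S^0_{\lambda,v,a}g\|_Y\lesssim\|g\|_X^p$ uniformly in
$\lambda$, $v$, and $a$. If the norm of $X$ is absolutely continuous, then also
\begin{equation}\label{e-tight}
\lim_{K\to\infty}\limsup_{\lambda\to L_\gamma}\big\|S^K_{\lambda,v,a}g\big\|_Y=0.
\end{equation}
\end{enumerate}
\end{proposition}

For $m\in\mathbb{N}$, let $\Lambda_m$ be the set of the $2^{n+1}$ pairs $(v,a)$
with $v\in\{-2^{-m},2^{-m}\}^n$ and $a\in\{|v|,2\sqrt n\}$.

\begin{proposition}\label{p-dom}
There exist positive constants $\varepsilon$, $\kappa$, $c$, and $c'$,
depending only on $n$, $k$, $p$, $q$, and $\gamma$, with the following
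property. If $f$ and $g:=|\nabla^kf|$ are locally integrable,
$\lambda\in(0,\infty)$, and $K\in[0,\infty)$, then, almost everywhere,
\begin{equation}\label{e-dom}
\big(F_\lambda^K\big)^p\lesssim\sum_{m=1}^\infty2^{-m\varepsilon}
\sum_{(v,a)\in\Lambda_m}S^{c'K}_{c2^{m\kappa}\lambda,v,a}\,g.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{p-S}}

We begin with the unweighted estimate, which accounts for the range
$\Gamma_{p,q}$.

\begin{lemma}\label{l-tele}
With the notation \eqref{e-tj},
\[
\sum_{j\in\mathbb{Z}}t_j^p\,\big|\Omega_j[g]\big|\le C_{(p,b)}\int g^p.
\]
\end{lemma}

\begin{proof}
We may assume that $g\in L^p$. Let $g_j:=\cA_{2^jv}g$. Halving the segment gives
\begin{equation}\label{e-half}
g_{j+1}(x)=\tfrac12\big[g_j(x)+g_j(x+2^jv)\big].
\end{equation}
There are three cases.

\emph{Case 1)} $p=1$ and $b>0$. Let $u_j:=\int(g_j-t_{j-1})_+$. By
\eqref{e-half}, convexity, and translation invariance,
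$u_{j+1}\le\int(g_j-t_j)_+$. Since $t_{j-1}=2^{-b}t_j<t_j$, it follows that
\[
u_j-u_{j+1}\ge\int\big[(g_j-t_{j-1})_+-(g_j-t_j)_+\big]
\ge\big(1-2^{-b}\big)t_j\big|\Omega_j[g]\big|.
\]
Now sum over $j$ and use $0\le u_j\le\int g_j=\int g$.

\emph{Case 2)} $p=1$ and $b<-1$. Let $u_j:=\int\min\{g_j,t_j\}$. For
$s,s',t\ge0$, we have
\[
\min\Big\{\frac{s+s'}2,t\Big\}\le\frac12\min\{s,2t\}+\frac12\min\{s',2t\}.
\]
Hence \eqref{e-half} gives $u_{j+1}\le\int\min\{g_j,2t_{j+1}\}$. Since
$2t_{j+1}=2^{1+b}t_j<t_j$, it follows that
\[
u_j-u_{j+1}\ge\int\big[\min\{g_j,t_j\}-\min\{g_j,2t_{j+1}\}\big]
\ge\big(1-2^{1+b}\big)t_j\big|\Omega_j[g]\big|.
\]
Again sum over $j$ and use $0\le u_j\le\int g$.

\emph{Case 3)} $p>1$ and $b\ne0$. Let $g^*:=\sup_jg_j$. Summing a geometric
series, we get $\sum_jt_j^p\one_{\Omega_j[g]}\le(1-2^{-|b|p})^{-1}(g^*)^p$.
The maximal theorem on each line parallel to $v$ gives
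$\int(g^*)^p\le C_{(p)}\int g^p$. Lemma \ref{l-tele} is thus proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-S}]
We first prove (i). If $\cB_{2^ja}w(z)>s$, then $\cM w>s$ on $B(z,2^ja)$.
Since $a\ge|v|$, the value $\cA_{2^jv}g(z)$ is then unchanged when $g$ is
replaced by $g\one_{\{\cM w>s\}}$. By Tonelli's theorem and Lemma \ref{l-tele},
\begin{align*}
\int\big(S^0_{\lambda,v,a}g\big)\,w
&=\sum_jt_j^p\int_{\Omega_j[g]}\cB_{2^ja}w
=\int_0^\infty\sum_jt_j^p\big|\Omega_j[g]\cap\{\cB_{2^ja}w>s\}\big|\,ds\\
&\le\int_0^\infty\sum_jt_j^p\big|\Omega_j[g\one_{\{\cM w>s\}}]\big|\,ds
\le C_{(p,b)}\int_0^\infty\int_{\{\cM w>s\}}g^p\,dx\,ds.
\end{align*}
The last double integral equals $\int g^p\cM w$, which proves (i).

The first assertion of (ii) follows from (i) and Lemma \ref{l-dual}. To prove
\eqref{e-tight}, write $g=g'+g''$, where $g':=g\one_{B_R\cap\{g\le R\}}$. Since
$\Omega_j[g]\subset\Omega_j[2g']\cup\Omega_j[2g'']$, we have
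\[
\big\|S^K_{\lambda,v,a}g\big\|_Y\le\big\|S^K_{\lambda,v,a}(2g')\big\|_Y+C\|g''\|_X^p.
\]
By absolute continuity, $\|g''\|_X\to0$ as $R\to\infty$. Hence it suffices to
prove \eqref{e-tight} when $g\le N\one_{B_N}$ for some $N\in[1,\infty)$. In
the rest of this proof, constants may depend on $N$, $v$, and $a$.

For such $g$, the set $\Omega_j[g]$ is empty unless
$t_j<\min\{N,2^{1-j}N^2/|v|\}$, and it lies in the $N$-neighborhood of the
segment $[-2^jv,\mathbf{0}]$. Thus the $j$th term of \eqref{e-S} vanishes
outside $B_{N+2^{j+1}a}$. Fix $K>N+a$. A nonzero term of \eqref{e-S} has
$t_j<N<K$, hence $|x|>K$, and hence $j\ge0$.

If $b>0$ and $\lambda>N$, there is therefore no nonzero term. If $b<0$, we use
that $|\Omega_j[g]|\lesssim2^j$ for $j\ge0$, so that
$\cB_{2^ja}(\one_{\Omega_j[g]})\lesssim2^{j(1-n)}\one_{B_{N+2^{j+1}a}}$. By the
last assertion of Lemma \ref{l-dual},
\[
\big\|S^K_{\lambda,v,a}g\big\|_Y\lesssim\sum_{j=0}^\infty2^j
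\big(\min\{\lambda2^{jb},2^{-j}\}\big)^p.
\]
This tends to $0$ as $\lambda\to0^+$ by dominated convergence, with the
majorant $2^{j(1-p)}$ if $p>1$ and $2^{j(1+b)}$ if $p=1$. This establishes
\eqref{e-tight} and hence Proposition \ref{p-S}.
\end{proof}

\subsection{Proof of Proposition \ref{p-dom}}

Let $\theta:=\min\{1,p/q\}$. The hypothesis $n(\frac1p-\frac1q)<k$ says exactly
that $n(1-\theta)<kp$. We may therefore fix $\kappa\in(0,k)$ such that
\[
\varepsilon:=\kappa p-n(1-\theta)>0.
\]
We first treat a single scale.

\begin{lemma}\label{l-chain}
There is a constant $C_0$, depending only on $n$, $k$, and $\kappa$, with the
following property. Let $f$ and $g:=|\nabla^kf|$ be locally integrable,
$r,t\in(0,\infty)$, and
\[
H(x):=\big\{h\in B_{r/(2k)}:\ |\Delta_h^kf(x)|>C_0tr^k\big\}.
\]
Then, for almost every $x\in\rn$,
\[
\left[\frac{|H(x)|}{r^n}\right]^\theta\lesssim\sum_{m=1}^\infty2^{mn(1-\theta)}
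\sum_{(v,a)\in\Lambda_m}\cB_{ra}\big(\one_{\{\cA_{rv}g>2^{m\kappa}t\}}\big)(x).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $r^{-k}f(r\,\cdot)$, we may assume that $r=1$. For $m\ge0$,
let $\cD_m$ be the partition of $[-1,1)^n$ into $2^{mn}$ half-open cubes of
edge length $2^{1-m}$. Let $c_Q$ denote the center of $Q\in\cD_m$. If $m\ge1$,
the center of the parent of $Q$ is a vertex $c_Q+v_Q$ of $Q$, where
$v_Q\in\{-2^{-m},2^{-m}\}^n$. For $y\in[-1,1)^n$ and $z\in\rn$, put
\[
T_yg(z):=\sum_{m=1}^\infty2^{-mk}\sum_{Q\in\cD_m}\one_Q(y)\,\cA_{v_Q}g(z+c_Q).
\]

\emph{Step 1) Taylor's formula along a dyadic path.} Suppose first that $f$ is
smooth. Fix $y$ and $z$, and let
\[
\varphi(u):=\sum_{|\alpha|<k}\partial^\alpha f(z+u)\frac{(y-u)^\alpha}{\alpha!},
\quad\text{so that}\quad
\partial_l\varphi(u)=\sum_{|\alpha|=k-1}\partial_l\partial^\alpha f(z+u)
\frac{(y-u)^\alpha}{\alpha!}.
\]
Thus $|\nabla\varphi(u)|\lesssim|y-u|^{k-1}g(z+u)$. If $y\in Q\in\cD_m$ with
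$m\ge1$, then integration along the segment $[c_Q,c_Q+v_Q]\subset\overline Q$ gives
\[
|\varphi(c_Q)-\varphi(c_Q+v_Q)|\lesssim2^{-mk}\cA_{v_Q}g(z+c_Q).
\]
The centers of the cubes containing $y$ start at $\mathbf{0}$ and converge to
$y$. Summing over $m$, we obtain
\[
\Bigg|f(z+y)-\sum_{|\alpha|<k}\partial^\alpha f(z)\frac{y^\alpha}{\alpha!}\Bigg|
=|\varphi(y)-\varphi(\mathbf{0})|\lesssim T_yg(z).
\]
Now let $y\in B_{1/2}$ and $h\in B_{1/(2k)}$. Apply this estimate at the points
$y,y+h,\ldots,y+kh$, all with the same $z:=x-y$. Since $\Delta_h^k$ annihilates
polynomials of degree less than $k$,
\begin{equation}\label{e-taylor}
|\Delta_h^kf(x)|\le C_1\sum_{i=0}^kT_{y+ih}g(x-y),
\end{equation}
where $C_1$ depends only on $n$ and $k$.

For general $f$, apply \eqref{e-taylor} to $f*\phi_\delta$, where $\phi_\delta$
is a standard nonnegative mollifier, and note that
$|\nabla^k(f*\phi_\delta)|\le g*\phi_\delta$. Each $T_y$ is convolution with a
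finite positive measure of compact support, so $T_yg\in L^1_{\rm loc}$ and
$T_y(g*\phi_\delta)=(T_yg)*\phi_\delta$. Letting $\delta\to0^+$, we get
\eqref{e-taylor} for each $(y,h)$ and almost every $x$. Both sides are Borel
functions of $(x,y,h)$. By Fubini's theorem, for almost every $x$,
\eqref{e-taylor} holds for almost every $(y,h)\in B_{1/2}\times B_{1/(2k)}$.
Fix such an $x$.

\emph{Step 2) Averaging over the starting point.} Let
$C_0:=C_1(k+1)\sum_{m\ge1}2^{-m(k-\kappa)}$. For $Q\in\cD_m$ with $m\ge1$, let
$U_Q:=\{\cA_{v_Q}g>2^{m\kappa}t\}$. Given $y$, call $Q$ \emph{bad} if
$x-y+c_Q\in U_Q$. If none of the points $y,y+h,\ldots,y+kh$ lies in a bad cube,
then the right-hand side of \eqref{e-taylor} is at most $C_0t$. For a given
cube $Q$, on the other hand,
\[
\big|\big\{h\in B_{1/(2k)}:\ y+ih\in Q\text{ for some }i\in\{0,\ldots,k\}\big\}\big|
\le\one_Q(y)+k|Q|.
\]
Sum over the bad cubes and use the subadditivity of $s\mapsto s^\theta$. For
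almost every $y\in B_{1/2}$, this yields
\[
|H(x)|^\theta\lesssim\sum_{m=1}^\infty\sum_{Q\in\cD_m}
\big[\one_Q(y)+2^{-mn\theta}\big]\one_{U_Q}(x-y+c_Q).
\]
We integrate over $y\in B_{1/2}$. Since $|c_Q-y|\le|v_Q|=2^{-m}\sqrt n$ for
$y\in Q$, and $|c_Q-y|<2\sqrt n$ for $y\in B_{1/2}$, we obtain
\[
|H(x)|^\theta\lesssim\sum_{m=1}^\infty\sum_{Q\in\cD_m}
\Big[2^{-mn}\cB_{|v_Q|}\big(\one_{U_Q}\big)(x)
+2^{-mn\theta}\cB_{2\sqrt n}\big(\one_{U_Q}\big)(x)\Big].
\]
The set $U_Q$ depends only on $m$ and $v_Q$, the family $\cD_m$ has $2^{mn}$
members, and $2^{-mn}\le2^{-mn\theta}$. Lemma \ref{l-chain} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-dom}]
Let $t_j:=\lambda2^{jb}$. We claim that any numbers $d_j\in[0,1]$ satisfy
\begin{equation}\label{e-seq}
\Bigg(\sum_{j\in\mathbb{Z}}t_j^qd_j\Bigg)^{\frac pq}\lesssim
\sum_{j\in\mathbb{Z}}t_j^pd_j^\theta.
\end{equation}
For $q\ge p$, this is the subadditivity of $s\mapsto s^{p/q}$. For $q<p$, we
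have $\theta=1$. Write the right-hand side as $\tau^p$, where we may assume
that $\tau\in(0,\infty)$. Then
\[
\sum_jt_j^qd_j\le\sum_{\{j:\ t_j\le\tau\}}t_j^q+\tau^{q-p}\sum_jt_j^pd_j\lesssim\tau^q,
\]
which proves the claim.

Let $R_j:=\{h:\ 2^{j-1}\le2k|h|<2^j\}$, so that $\lambda|h|^b\sim t_j$ on
$R_j$. Let $2^{jn}d_j(x)$ be the measure of the part of $R_j$ that lies in the
domain of integration of $F_\lambda^K(x)$. Then $d_j(x)\in[0,1]$ and
$[F_\lambda^K(x)]^q\sim\sum_jt_j^qd_j(x)$. By \eqref{e-seq},
\begin{equation}\label{e-disc}
\big[F_\lambda^K(x)\big]^p\lesssim\sum_{j\in\mathbb{Z}}t_j^p[d_j(x)]^\theta.
\end{equation}
Choose $c>0$, independent of $j$ and $\lambda$, such that
$\lambda|h|^{k+b}\ge C_0ct_j2^{jk}$ on $R_j$. Apply Lemma \ref{l-chain} with
$r:=2^j$ and $t:=ct_j$. By the definition of $\varepsilon$, for almost every $x$,
\[
t_j^p[d_j(x)]^\theta\lesssim\sum_{m=1}^\infty2^{-m\varepsilon}
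\sum_{(v,a)\in\Lambda_m}\big(c2^{m\kappa}t_j\big)^p\,
\cB_{2^ja}\big(\one_{\{\cA_{2^jv}g>c2^{m\kappa}t_j\}}\big)(x).
\]
Moreover, if $d_j(x)\ne0$, then $\max\{|x|,\lambda|h|^b\}>K$ for some
$h\in R_j$. For a suitable constant $c'\in(0,1]$, this implies that
$\max\{|x|,c2^{m\kappa}t_j\}>c'K$ for all $m\in\mathbb{N}$. Summing over these
$j$ and using \eqref{e-disc}, we arrive at \eqref{e-dom}.
\end{proof}

\section{Proofs of Theorem \ref{t-main} and Corollary \ref{c-FS}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-end}, (II) follows from (I) with $p=1$. To prove (I), let
$f\in\dot W^{k,X}$, $g:=|\nabla^kf|$, and $Y:=X^{\frac1p}$.

\emph{Step 1) The upper estimate.} Taking the norm of $Y$ in \eqref{e-dom}, we get
\[
\big\|F_\lambda^K\big\|_X^p\lesssim\sum_{m=1}^\infty2^{-m\varepsilon}
\sum_{(v,a)\in\Lambda_m}\Big\|S^{c'K}_{c2^{m\kappa}\lambda,v,a}\,g\Big\|_Y.
\]
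By Proposition \ref{p-S}(ii), every norm on the right is at most $C\|g\|_X^p$.
The choice $K=0$ gives $\sup_\lambda\|F_\lambda\|_X\lesssim\|g\|_X$. The same
bound shows that the series converges uniformly in $\lambda$ and $K$. Hence, if
the norm of $X$ is absolutely continuous, \eqref{e-tight} may be applied term
by term, and
\begin{equation}\label{e-tail}
\lim_{K\to\infty}\limsup_{\lambda\to L_\gamma}\big\|F_\lambda^K\big\|_X=0.
\end{equation}

\emph{Step 2) The lower estimate.} Let $\delta:=\lambda^{-1/b}$, so that
$\lambda\to L_\gamma$ means $\delta\to0^+$. Let $\chi_\lambda$ and $\chi_*$ be
the indicators of the sets of all $(x,h)$ with, respectively,
\[
\big|\delta^{-k}\Delta_{\delta h}^kf(x)\big|>|h|^{k+b}
\quad\text{and}\quad\big|\partial_h^kf(x)\big|>|h|^{k+b}.
\]
Replacing $h$ by $\delta h$ in \eqref{e-F} gives
\begin{equation}\label{e-resc}
[F_\lambda(x)]^q=\int\chi_\lambda(x,h)|h|^{\gamma-n}\,dh.
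\end{equation}
Define $F_*$ by the same formula with $\chi_*$ in place of $\chi_\lambda$. In
polar coordinates,
\[
[F_*(x)]^q=\frac1{|\gamma|}\int_{\mathbb{S}^{n-1}}
\big|\partial_\xi^kf(x)\big|^q\,d\mathcal{H}^{n-1}(\xi),
\]
so $\|F_*\|_X$ is the right-hand side of \eqref{e-limit}. On the
finite-dimensional space of homogeneous polynomials of degree $k$, the
$L^q(\mathbb{S}^{n-1})$ quasi-norm is continuous, homogeneous, and zero only at
$0$. By compactness, $|\gamma|^{1/q}F_*\sim g$ pointwise, with constants
depending only on $n$, $k$, and $q$.

For every $h$ and almost every $x$,
\[
\delta^{-k}\Delta_{\delta h}^kf(x)=\int_{[0,1]^k}
\big(\partial_h^kf\big)\big(x+\delta[s_1+\cdots+s_k]h\big)\,ds_1\cdots ds_k.
\]
For smooth $f$ this is the fundamental theorem of calculus applied $k$ times,
and the general case follows by mollification. Since translations are
continuous in $L^1_{\rm loc}$, the left-hand side tends to $\partial_h^kf(x)$
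in $L^1_{\rm loc}(\rn\times\rn)$ as $\delta\to0^+$. Thus every sequence tending
to $L_\gamma$ has a subsequence $\{\lambda_i\}_{i\in\mathbb{N}}$ along which the
convergence holds almost everywhere. Because $b\ne0$, for fixed $x$ the
equality $|\partial_h^kf(x)|=|h|^{k+b}$ holds for at most one $h$ on each open
ray from the origin. Consequently, for almost every $x$,
\begin{equation}\label{e-ae}
\lim_{i\to\infty}\chi_{\lambda_i}(x,h)=\chi_*(x,h)\quad\text{for almost every }h.
\end{equation}
Fatou's lemma, first in $h$ and then in $X$, gives
\begin{equation}\label{e-low}
\|F_*\|_X\le\liminf_{i\to\infty}\|F_{\lambda_i}\|_X.
\end{equation}
Together with Step 1, this proves (i).

\emph{Step 3) The limiting identity.} Assume that the norm of $X$ is absolutely
continuous, and keep the subsequence $\{\lambda_i\}_{i\in\mathbb{N}}$. Fix
$K\in(0,\infty)$ and let
\[
G_i(x):=\one_{B_K}(x)\left[\int_{\{h:\ |h|^b\le K\}}
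\chi_{\lambda_i}(x,h)|h|^{\gamma-n}\,dh\right]^{\frac1q}.
\]
The substitution leading to \eqref{e-resc} shows that
$F_{\lambda_i}^q=G_i^q+(F_{\lambda_i}^K)^q$ almost everywhere. Since
$\int_{\{|h|^b\le K\}}|h|^{\gamma-n}\,dh\sim K^q$ is finite, we have
$G_i\le CK\one_{B_K}$. For the same reason, \eqref{e-ae} and dominated
convergence give $\lim_{i\to\infty}G_i\le F_*$ almost everywhere. For
$\eta\in(0,1)$,
\[
\|G_i\|_X\le\|F_*\|_X+\eta\|\one_{B_K}\|_X
+CK\big\|\one_{B_K}\one_{\{G_i>F_*+\eta\}}\big\|_X,
\]
and the last term tends to $0$ by absolute continuity. As $\eta$ is arbitrary,
$\limsup_{i\to\infty}\|G_i\|_X\le\|F_*\|_X$.

Finally, $(s^q+t^q)^{1/q}\le(1+\eta)s+C_{(\eta,q)}t$ for all $s,t\ge0$, as one
sees by distinguishing whether or not $t/s$ is small. Therefore
\[
\limsup_{i\to\infty}\|F_{\lambda_i}\|_X\le(1+\eta)\|F_*\|_X
+C_{(\eta,q)}\limsup_{\lambda\to L_\gamma}\big\|F_\lambda^K\big\|_X.
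\]
Let $K\to\infty$, using \eqref{e-tail}, and then let $\eta\to0^+$. With
\eqref{e-low}, this shows that $\|F_{\lambda_i}\|_X\to\|F_*\|_X$. Every sequence
tending to $L_\gamma$ has such a subsequence, so \eqref{e-limit} holds. This
proves (ii), and with it Theorem \ref{t-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-FS}]
Integrate \eqref{e-dom}, with $K=0$, against $w$ and apply Proposition
\ref{p-S}(i) to each term.
\end{proof}

\end{document}
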